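# Crossing symmetry and the absolute rates of $D_{s0}^*(2317)$ and $S$-wave $D\pi$ production in semileptonic $B_s$ and $B$ decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the heavy-quark limit and at small recoil, the $S$-wave amplitudes for $\bar B_s\to DK\ell\bar\nu$ and $\bar B\to D_s\bar K\ell\bar\nu$ are boundary values of one analytic function. We derive from this a sum rule for the $\bar B_s\to D_{s0}^*(2317)$ form factor. It holds at physical light-quark masses and has no free normalization. We also obtain sharp two-sided bounds on the absolute $S$-wave $\bar B\to D\pi\ell\bar\nu$ amplitude, and a $DK$ mass distribution with a bounded remainder. With no fit to these decays, we estimate $\mathcal B(\bar B_s\to D_{s0}^*\ell\bar\nu)=(1.4^{+1.0}_{-0.7})\times10^{-3}$ and $\mathcal B(\bar B^0\to(D\pi)_S\ell\bar\nu)\simeq1.2\times10^{-3}$.

## I. Introduction

The $D_{s0}^*(2317)$ lies about 45 MeV below the $DK$ threshold. Lattice QCD and unitarized chiral theory find that it couples strongly to that channel [2,3], and its nonstrange partner appears as a broad $D\pi$ pole near 2.1 GeV [4]. Semileptonic decays produce both states with no other hadron present.

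Navarra, Nielsen, Oset and Sekihara [1] used this to propose a test of the molecular picture. They described the production of all meson pairs by one constant $C$, taken to be SU(3) symmetric and independent of energy, and found

$$R=\frac{\Gamma(\bar B_s\to D_{s0}^*\ell\bar\nu)}{\Gamma(\bar B^0\to D_0^*\ell\bar\nu)}=0.45 .\tag{1}$$

Fitting $C$ to $\mathcal B(\bar B^0\to D_0^*\ell\bar\nu)=3.0\times10^{-3}$, they obtained $1.3\times10^{-3}$ for the $B_s$ decay, together with the $DK$ and $D\pi$ mass distributions.

That input has since changed. A dispersive fit to Belle data gives $(1.03\pm0.27)\times10^{-3}$ for the $D\pi$ $S$ wave [5]. This work and its successors [6,7] still take the normalization from experiment. The $D_{s0}^*$ form factors have been studied with light-cone sum rules [8] and heavy-quark parametrizations [9,10], and the static form factor of the $\frac12^+$ doublet has been computed on the lattice [11]. Soft-pion emission through heavy-meson poles has long been known [12], and has been combined with final-state interactions for $B\to\pi\pi\ell\nu$ [13].

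Here we replace $C$ and its SU(3) symmetry by consequences of causality. The tools are standard: dispersion relations [14], superconvergence [15], and norm bounds with a known phase [16]. To our knowledge the resulting relations, Eqs. (9), (13), (15) and (17), are new. They are derived under the assumptions listed in Sec. II B. The branching fractions need further approximations and are estimates.

Section II introduces the amplitudes and their analytic structure. Section III treats production of the bound state, and Sec. IV the two mass distributions. The scattering input is given in Sec. V and the numbers in Sec. VI. Section VII concludes.

## II. Semileptonic $B$ decays

### A. Decay widths

For infinitely heavy quarks, the weak current only changes the velocity of a color source. Let the final source be at rest and the initial one have a small velocity $-\mathbf u$. The light degrees of freedom in the ground state have spin $\frac12$, with Pauli matrices $\boldsymbol\sigma$.

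The overlap of two ground states is $1+O(\mathbf u^2)$. The overlap with the $D_{s0}^*$ doublet is $\tau\,\boldsymbol\sigma\cdot\mathbf u$, where $\tau=\tau_{1/2}(1)$ is the Isgur–Wise form factor [17]. The overlap with a ground state plus an $S$-wave pseudoscalar is $iA(E)\,\boldsymbol\sigma\cdot\mathbf u$, where $E$ is the excitation energy above the initial ground state. With $\Delta=m_{D_s}-m_D$, we need three amplitudes:

| Amplitude | Transition | Meson energy $\omega$ | Threshold in $E$ |
|---|---|---|---|
| $A_K$ | $\bar B_s^0\to D^0K^+$ | $E+\Delta$ | $E_{\rm th}=m_K-\Delta$ |
| $\bar A_K$ | $B^-\to D_s^+K^-$ | $E-\Delta$ | $b=m_K+\Delta$ |
| $A_\pi$ | $\bar B^0\to D^0\pi^+$ | $E$ | $m_\pi$ |

The $D_{s0}^*$ sits at $E_B=E_{\rm th}-\epsilon$. The $D_s\eta$ and $D\eta$ channels both open at $E=a\equiv m_\eta$.

Let $k$ be the meson momentum in each channel. Summing over charges, the inclusive $j^P=\frac12^+$ strengths are

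$$\frac{dT_s}{dE}=\tau^2\delta(E-E_B)+\frac{k}{2\pi^2}|A_K|^2+\dots,\qquad 
\frac{dT_d}{dE}=\frac{3k}{8\pi^2}|A_\pi|^2+\frac{k}{4\pi^2}|\bar A_K|^2+\dots,\tag{2}$$

where the omitted terms are positive. The operator product expansion [18] gives

$$9\int_0^\mu E^2\,dT=\mu_\pi^2-\mu_G^2,\qquad \frac{dT}{dE}\to\frac{8\alpha_s(E)}{27\pi E}\quad(E\to\infty).\tag{3}$$

Use the first relation below $\mu=1$ GeV and the second above it. Then

$$N_q\equiv\int_a^\infty\frac aE\,dT_q\le\frac{\mu_\pi^2-\mu_G^2}{9a^2}+\frac{8\alpha_s a}{27\pi\mu}.\tag{4}$$

We take $\alpha_s\le0.5$ and, guided by inclusive fits [19], $\mu_\pi^2-\mu_G^2\le0.2$ GeV$^2$ for both flavors. This gives $N_q\le0.10$.

The width into a $0^+$ state of mass $M=\varrho\,m_B$ is [9]

$$\frac{d\Gamma}{dw}=\Gamma_0\varrho^3(w^2-1)^{3/2}\big[(1+\varrho)g_+-(1-\varrho)g_-\big]^2,\qquad\Gamma_0=\frac{G_F^2|V_{cb}|^2m_B^5}{48\pi^3}.$$

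At $w=1$ one has $g_-=2\tau$ at leading order, and $g_+=-\frac34(m_c^{-1}+m_b^{-1})Eg_-$. To estimate branching fractions, we keep this ratio fixed and give $g_-$ the shape $[2/(w+1)]^{5/2}$. Integration over $w$ yields $d\mathcal B=K\,dT$, with

$$K=\frac{128}{5}\frac{\Gamma_0}{\Gamma_B}\varrho^3\Big(\frac{1-\varrho}{1+\varrho}\Big)^5\Big[1-\varrho+\frac34(1+\varrho)\Big(\frac1{m_c}+\frac1{m_b}\Big)E\Big]^2 .\tag{5}$$

This approximation is used only in Sec. VI.

### B. Causality and crossing

Besides the heavy-quark limit, isospin symmetry and Eq. (3), we make two assumptions.

1. Amplitudes are polynomially bounded, and a dispersion relation valid for spacelike meson momentum can be continued to the mass shell. The same is assumed in forward $KN$ dispersion relations.
2. Three-body channels are negligible for $E<a$, so that $DK$ and $D\pi$ scattering are elastic there.

Let $W$ be the velocity-changing current and $j$ the source of the meson field. Up to a polynomial, the emission amplitude is

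$$\mathcal M=i\int d^4x\,e^{ik\cdot x}\,\theta(x^0)\,\langle q',v'|[j(x),W(0)]|q,v\rangle .\tag{6}$$

The commutator vanishes for $x^0<|\mathbf x|$ in the integration region, at each order in $\mathbf u$. Projecting on the $S$ wave replaces $e^{-i\mathbf k\cdot\mathbf x}$ by $\sin(k|\mathbf x|)/(k|\mathbf x|)$. For $k^2=\omega^2-\zeta$ with $\zeta\le0$, one has $|{\rm Im}\,k|\le{\rm Im}\,\omega$. The integral is therefore analytic for ${\rm Im}\,\omega>0$. By the first assumption, this persists at $\zeta=m^2$.

To find the singularities on the real axis, insert intermediate states in Eq. (6). For an excited state the matrix element of $W$ is already $O(\mathbf u)$, so that of $j$ can be taken at $\mathbf u=0$. In $A_K$, strange states then give a pole at $E_B$ and a cut for $E\ge E_{\rm th}$. Nonstrange states, from the opposite operator ordering, give a cut for $E\le-m_\pi$. Time reversal makes $A_K$ real between the cuts.

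The ground states contribute through the on-shell vertex $iG\,\boldsymbol\sigma\cdot\mathbf k$. In the frame of the initial source, the meson has energy $\omega+\mathbf u\cdot\mathbf k$ and momentum $\mathbf k+\omega\mathbf u$. The two orderings give

$$iG\left[\frac{\boldsymbol\sigma\cdot(\mathbf k+\omega\mathbf u)}{E+\mathbf u\cdot\mathbf k}-\frac{\boldsymbol\sigma\cdot\mathbf k}{E}\right]
=iG\left[\frac{\omega\,\boldsymbol\sigma\cdot\mathbf u}{E}-\frac{(\boldsymbol\sigma\cdot\mathbf k)(\mathbf u\cdot\mathbf k)}{E^2}\right]+O(\mathbf u^2).$$

The $S$-wave part, which comes from $\bar B^*$ exchange, is

$$A^{\rm Born}=G\left[\frac\omega E-\frac{k^2}{3E^2}\right]=G\left[\frac23+\frac{\Delta}{3E}+\frac{m^2-\Delta^2}{3E^2}\right].\tag{7}$$

The pole terms are exact, because their residues contain only the on-shell coupling. We do not use the constant term for kaons. Thus

$$A_K\simeq\frac{c_2}{E^2}+\frac{c_1}{E}\quad(E\to0),\qquad A_K\simeq\frac{g\,\tau}{\sqrt2\,(E_B-E)}\quad(E\to E_B),\tag{8}$$

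with $c_2=G_K(m_K^2-\Delta^2)/3$ and $c_1=G_K\Delta/3$. The coupling $g$ is defined by the $I=0$ amplitude, $(4\pi/k)e^{i\delta_K}\sin\delta_K\simeq g^2/(E_B-E)$.

Now take the Hermitian conjugate of Eq. (6). This gives the amplitude for the reversed flavor transition, with $j\to j^\dagger$, $k^\mu\to-k^\mu$ and $\mathbf u\to-\mathbf u$. The change of frame does not matter at first order, since $\mathcal M$ vanishes at $\mathbf u=0$. The sign of $\mathbf u$ compensates the conjugation of the factor $i$, so

$$A_K(-E+i0)=\bar A_K(E+i0)^*,\qquad A_\pi(-E)=A_\pi(E).\tag{9}$$

The second relation uses isospin. The left-hand cut of the $B_s$ amplitude is thus a $B$ decay amplitude.

For pions, $\Delta=0$ and the pole graphs are the complete leading order of the chiral expansion [12]. Contact terms of the next order are linear in $E$, and Eq. (9) forbids them. Hence

$$A_\pi=\frac{G_\pi m_\pi^2}{3E^2}+C_\pi+O(E^2),\qquad C_\pi=\tfrac23G_\pi\big[1+O(m_\pi^2\ln m_\pi)\big],\tag{10}$$

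where $G_\pi=\hat g/f_\pi$ and $\hat g$ is the static axial coupling.

## III. Coalescence

Let $\chi(E)$ be any bounded real-analytic function, cut along $[E_{\rm th},\infty)$, whose phase is $-\delta_K$ for $E_{\rm th}<E<a$. An inverse Omnès function is an example. By Watson's theorem, $\chi A_K$ is real on this interval.

We first show that no subtraction is needed. By Eqs. (2) and (3), the strength between $E$ and $2E$ tends to zero as $E\to\infty$. So does the mean square of $EA_K$ over that interval, and by Eq. (9) the same holds on the negative axis. Consider

$$f(E)=E\,\chi(E)A_K(E)\,\frac{E^2(E-E_B)}{(E+i\mu)^3}.$$

This function is analytic and polynomially bounded in the upper half-plane, and its boundary values are square integrable with weight $1/(\mu^2+E^2)$. It is therefore their Poisson integral. Since their mean squares over $[E,2E]$ and $[-2E,-E]$ tend to zero, $f(iy)\to0$ as $y\to\infty$.

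Moreover, $\chi A_K$ minus its poles is square integrable on the real axis. It therefore obeys an unsubtracted dispersion relation:

$$\chi(E)A_K(E)=\frac{g\,\tau\,\chi(E_B)}{\sqrt2\,(E_B-E)}+Q(E),\tag{11}$$

$$Q(E)=\frac{c_2\chi(0)}{E^2}+\frac PE+\frac1\pi\int_{m_\pi}^\infty\!dE'\,\frac{\chi(-E')\,{\rm Im}\bar A_K(E')}{E'+E}+\frac1\pi\int_a^\infty\!dE'\,\frac{{\rm Im}[\chi A_K](E')}{E'-E},\tag{12}$$

where $P=c_1\chi(0)+c_2\chi'(0)$.

Multiply Eq. (11) by $E=iy$, take the real part, and let $y\to\infty$. The left side vanishes, which leaves

$$\boxed{\;\frac{g\,\chi(E_B)}{\sqrt2}\,\tau=P+\frac1\pi\int_{m_\pi}^\infty\!dE\,\chi(-E)\,{\rm Im}\bar A_K(E)-\frac1\pi\int_a^\infty\!dE\,{\rm Im}[\chi A_K](E)\;}\tag{13}$$

If the integrals do not converge absolutely, they are defined with a common factor $y^2/(y^2+E^2)$ and the limit $y\to\infty$.

Equation (13) takes the place of Eq. (1). It uses neither SU(3) symmetry nor a chiral expansion. Its three terms have distinct origins.

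The first term is the capture of a virtual kaon from $\bar B_s\to\bar B^*K$. It is absent from Ref. [1]. It vanishes with the meson mass and $\Delta$, so it breaks SU(3) strongly.

The second term is determined by nonstrange $B$ decays. For $m_\pi<E<a$ only $D\pi$ states contribute to the unitarity sum, and

$${\rm Im}\bar A_K=r(E)\,{\rm Im}A_\pi,\qquad r=\sqrt{\frac32}\,\frac{t_{D\pi\to D_s\bar K}}{t_{D\pi\to D\pi}},\tag{14}$$

with $I=\frac12$ scattering amplitudes and real $r$.

The third term measures inelastic production. It vanishes if $\chi A_K$ stays real at all energies, as it does for a molecule formed by purely elastic $DK$ rescattering. In that case $\tau$ is fixed by strong-interaction quantities and $B$ decays alone.

## IV. Rescattering

### A. The $DK$ distribution

Inserting Eq. (11) into Eq. (2) gives, for $E_{\rm th}<E<a$,

$$\frac{dT_s}{dE}=\frac{k}{2\pi^2|\chi(E)|^2}\left[\frac{g\,\tau\,\chi(E_B)}{\sqrt2\,(E-E_B)}-Q(E)\right]^2 .\tag{15}$$

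The pole term is the familiar relation between bound-state and continuum production [20]. The function $Q$ describes the energy dependence of the production vertex.

Let $Q_{\rm high}$ be the part of Eq. (12) from $E'>b$ in the first integral and $E'>a$ in the second. These are physical regions, so Eq. (2) applies. The Cauchy–Schwarz inequality gives

$$|Q_{\rm high}(E)|\le\left[N_s\!\int_a^\infty\!\frac{2E'|\chi(E')|^2\,dE'}{a\,k\,(E'-E)^2}\right]^{1/2}+\left[N_d\!\int_b^\infty\!\frac{4E'\chi(-E')^2\,dE'}{a\,k\,(E'+E)^2}\right]^{1/2}.\tag{16}$$

### B. The $D\pi$ distribution

By Eq. (9), $A_\pi$ is a function of $s=E^2$ with a pole at $s=0$ and only a right-hand cut. Define

$$p=\sqrt{a^2-s},\qquad k_a=\sqrt{a^2-m_\pi^2},\qquad z=\frac{a-p}{a+p},$$

$$\Omega(s)=\exp\left[\frac p\pi\int_{m_\pi^2}^{a^2}\frac{\delta_\pi(s')\,ds'}{\sqrt{a^2-s'}\,(s'-s)}\right],\qquad\varphi=\frac{\sqrt{p\,(p+k_a)}}{\Omega}.$$

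The function $\Omega$ has phase $\delta_\pi$ on the elastic cut and unit modulus for $s>a^2$. Hence $H=\varphi A_\pi$ has no elastic cut. It is real analytic in $|z|<1$, apart from a simple pole at $z=0$:

$$H=\frac{h_{-1}}z+h_0+\sum_{n\ge1}h_nz^n .$$

Since $s=4a^2z/(1+z)^2$, Eq. (10) fixes the first two coefficients:

$$h_{-1}=\frac{G_\pi m_\pi^2}{12a^2}\,\varphi,\qquad h_0=C_\pi\varphi+\frac{G_\pi m_\pi^2}{12a^2}\Big(2\varphi+\frac{d\varphi}{dz}\Big)\qquad\text{at }z=0 .$$

On the circle $z=e^{i\theta}$ we have $p=\pm iq$, $|p+k_a|=k$, $|d\theta|=2a\,dq/E^2$ and $dE=q\,dq/E$. Equations (2) and (4) then give

$$N_d\ge\frac{3a}{8\pi^2}\int_a^\infty\frac{k\,|A_\pi|^2}{E}\,dE=\frac3{16\pi}\oint\frac{d\theta}{2\pi}|H|^2=\frac3{16\pi}\sum_{n\ge-1}h_n^2 .$$

Applying Cauchy–Schwarz to the terms with $n\ge1$, we obtain for $m_\pi\le E<a$

$$\boxed{\;\left|\,|\varphi|\,A_\pi e^{-i\delta_\pi}-\frac{h_{-1}}z-h_0\right|\le\frac{z}{\sqrt{1-z^2}}\left[\frac{16\pi}3N_d-h_{-1}^2-h_0^2\right]^{1/2}}\tag{17}$$

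Equality at $z=z_0$ is reached for $h_n\propto\pm z_0^n$. The interval is therefore the narrowest one allowed by analyticity, the elastic phase, Eq. (10) and the norm. No information on the inelastic channels is needed beyond Eq. (4).

## V. The $DK$ and $D\pi$ scattering amplitudes

For $DK$ we use the zero-range amplitude, which describes a pure molecule in Weinberg's sense [21]:

$$\tan\delta_K=-\sqrt{\frac{E-E_{\rm th}}{\epsilon}},\qquad\chi(E)=\frac1{\kappa+\sqrt\epsilon},\qquad\kappa=\sqrt{E_{\rm th}-E}.$$

Its $S$ matrix has residue $4\epsilon$ at $E_B$. This gives $g^2=8\pi\epsilon/\gamma$, where $\gamma^2=m_K^2-(m_K-\epsilon)^2$. With $\Sigma=\sqrt{E_{\rm th}}+\sqrt\epsilon$, Eq. (13) becomes

$$\tau=\sqrt{\frac\gamma\pi}\left\{\frac{G_K}{3\Sigma}\left[\Delta+\frac{m_K^2-\Delta^2}{2\Sigma\sqrt{E_{\rm th}}}\right]+\frac1\pi\int_{m_\pi}^\infty\frac{{\rm Im}\bar A_K\,dE}{\sqrt{E_{\rm th}+E}+\sqrt\epsilon}-\frac1\pi\int_a^\infty{\rm Im}[\chi A_K]\,dE\right\}.\tag{18}$$

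For $D\pi$ we take $\delta_\pi=-\arg J$, with

$$J(k)=\frac{(k_1-k)(k_1^*+k)}{\beta-ik},\qquad k_1=(0.2038-0.119i)\ {\rm GeV},\qquad\beta=0.42\ {\rm GeV}.$$

This reproduces the pole at $(2105-102i)$ MeV [4] and the scattering length of 0.37 fm [3]. The function $\Omega$ is then elementary:

$$\Omega=\frac{(p+p_1)(p+p_1^*)}{(p+p_\beta)\,J},\qquad p_1=\sqrt{k_a^2-k_1^2},\qquad p_\beta=\sqrt{k_a^2+\beta^2}.$$

Indeed, this expression has no zeros or poles, has phase $\delta_\pi$ on the elastic cut, and has unit modulus on the inelastic cut.

The ratio $r$ in Eq. (14) is positive for the Weinberg–Tomozawa interaction. At the $D_0^*$ pole, the couplings of Refs. [1] and [4] give $|r|=0.99$ and $0.57$. We use $r=0.8\pm0.2$.

## VI. Numerical results

We take, in GeV,

$$m_\pi=0.138,\quad m_K=0.496,\quad a=0.548,\quad\Delta=0.101,\quad\epsilon=0.046,\quad m_c=1.4,\quad m_b=4.8 .$$

We also take $|V_{cb}|=0.041$ and lifetimes of 1.52 ps. With $\hat g=0.49$ [22], $G_\pi=3.77$ GeV$^{-1}$. We estimate $G_K=\hat g/f_K=3.14$ GeV$^{-1}$, with a 20% error.

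### A. $D\pi$ production

For $C_\pi=\frac23G_\pi$ we find $h_{-1}=0.0032$ and $h_0=0.373$. Table I shows the resulting bounds.

**Table I.** Intervals allowed by Eq. (17) for $N_d\le0.10$. Errors in $\hat g$, $C_\pi$ and $\delta_\pi$ are not included.

| $E$ (GeV) | 0.138 | 0.20 | 0.25 | 0.30 | 0.35 |
|---|---|---|---|---|---|
| $z$ | 0.0164 | 0.0357 | 0.0583 | 0.0888 | 0.1303 |
| $\lvert\varphi\rvert$ (GeV) | 0.1115 | 0.0920 | 0.0903 | 0.1074 | 0.1375 |
| $\lvert A_\pi\rvert$ (GeV$^{-1}$) | $5.12\pm0.18$ | $5.04\pm0.48$ | $4.75\pm0.80$ | $3.8\pm1.0$ | $2.9\pm1.2$ |

The absolute amplitude is confined to $\pm4\%$ at threshold and to $\pm17\%$ at the $D_0^*$ mass. Between these two points it can grow by at most a factor 1.12. An amplitude proportional to $\sin\delta_\pi/k$ would grow by a factor 1.9. In the heavy-quark limit, the production amplitude therefore does not share the Adler zero of the scattering amplitude, which is imposed on it in Ref. [6].

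For the integrals we use the simplest function satisfying Eq. (10) and Watson's theorem,

$$A_\pi=G_\pi\,\frac{J(im_\pi)}{J(k)}\left[\frac{m_\pi^2}{3E^2}+0.598\right].\tag{19}$$

It lies inside every interval of Table I. Its strength up to $E=1$ GeV is 0.044 (see the Appendix), and $K$ averages 0.026 over this range. Hence

$$\mathcal B(\bar B^0\to(D\pi)_S\,\ell\bar\nu)\simeq1.2\times10^{-3},$$

two thirds of it with a charged pion. This agrees with the fitted value $(1.03\pm0.27)\times10^{-3}$ of Ref. [5].

### B. $D_{s0}^*(2317)$ production

The terms of Eq. (18) are listed in Table II. The second row uses Eq. (14) up to $E=b$, neglecting $D\eta$ in the short interval above $a$.

The third row is a model estimate. We keep $\chi A_K$ real and continue Eqs. (14) and (19) to all energies. The true amplitude must eventually fall faster than Eq. (19), so we assign this row a 100% error.

**Table II.** Contributions to $\tau$.

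| Source | Value |
|---|---|
| $\bar B^*$ exchange | $0.104\pm0.021$ |
| Crossed $D\pi$ states, $E<b$ | $0.059\pm0.019$ |
| Higher energies (estimate) | $0.064\pm0.064$ |
| $DK$ effective range | $\pm0.023$ |
| Total | $0.23\pm0.07$ |

For the effective-range error, we multiply $\chi$ at low energy by $\kappa+\kappa_v$ with $\kappa_v=2.5$ GeV$^{1/2}$. This reduces $g^2$ by a factor 0.84, in line with the coupling of Ref. [1], and raises the sum of the first two rows by 14%.

Equation (5) gives $K=0.0268$ for this decay, so

$$\mathcal B(\bar B_s^0\to D_{s0}^*(2317)^+\ell^-\bar\nu)=\big(1.4^{+1.0}_{-0.7}\big)\times10^{-3},\qquad R\simeq1.2 .\tag{20}$$

Here the denominator of $R$ is the whole $S$-wave $D\pi$ yield, and the error on $\tau$ alone allows $R$ between 0.6 and 2. The quoted error omits the remaining $1/m_c$ corrections. It also omits the recoil dependence: changing the form-factor slope by 0.5 changes the rate by about 25%.

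Light-cone sum rules give $(1.9^{+3.8}_{-1.7})\times10^{-3}$ [8]. The quark-model values collected in Ref. [1], $(3.9\text{–}5.7)\times10^{-3}$, lie well above Eq. (20).

Our central value is close to that of Ref. [1], but only through a compensation. Their nonstrange input is about 2.5 times our prediction, and their $R$ is smaller by a similar factor. If we drop $\bar B^*$ exchange, we find $R\simeq0.35$, close to their value.

### C. The $DK$ distribution

For the amplitude of Sec. V, Eq. (15) reads

$$\frac{dT_s}{dE}=\frac{k}{2\pi\gamma\,(E-E_B)}\left[\tau-\sqrt{\frac\gamma\pi}\,(E-E_B)\,Q(E)\right]^2 .\tag{21}$$

A constant production vertex corresponds to $Q=0$. Table III shows that $\bar B^*$ exchange dominates $Q$, and that the spectrum is roughly halved near its maximum.

**Table III.** The function $Q$ and its effect on the $DK$ spectrum, for the central inputs.

| $M_{DK}$ (GeV) | 2.363 | 2.418 | 2.468 |
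|---|---|---|---|
| $Q$ (GeV$^{-3/2}$) | 3.3 | 2.7 | 2.3 |
| Part from $\bar B^*$ exchange | 2.9 | 2.3 | 2.0 |
| Ratio to the $Q=0$ spectrum | 0.68 | 0.47 | 0.36 |

At threshold, the model for high energies can be replaced by the bound (16), which gives $|Q_{\rm high}|\le3.9$ GeV$^{-3/2}$. Equation (11) then becomes

$$\tau=-(0.055\ {\rm GeV})\,A_K(E_{\rm th})+0.04\pm0.05 ,\tag{22}$$

where $A_K(E_{\rm th})<0$ for the solution above. For the given low-energy input, the last term is a bound and not an estimate. The $D^0K^+$ threshold yield at small recoil thus determines the $D_{s0}^*$ form factor without reconstructing a $\pi^0$.

## VII. Conclusion

In the heavy-quark limit, causality and crossing relate the production of the $D_{s0}^*(2317)$ in $B_s$ decays to that of $S$-wave $D\pi$ and $D_s\bar K$ pairs in $B$ decays. Equation (13) does this without a hadronization model or SU(3) symmetry. Equation (17) fixes the nonstrange normalization, which earlier treatments took from data, within sharp bounds. Equations (15) and (16) give the $DK$ distribution with a bounded remainder.

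We have not achieved a precise or strictly bounded $B_s$ branching fraction. Two terms of Eq. (18), giving $\tau=0.16\pm0.03$, follow from low-energy physics. The rest is estimated, and finite-mass corrections are only partly included. An $S$-wave analysis of $\bar B\to D_s\bar K\ell\bar\nu$ would constrain the second integrand region of the crossed channel, $E>b$. A measurement of the $B_s$ rate would then isolate the last term of Eq. (13), which vanishes for a purely elastic $DK$ molecule.

## Appendix: Integrals

With Eq. (19), define

$$f_1=\frac kE\,\chi(-E)\,\frac{{\rm Im}A_\pi}{G_\pi},\qquad f_2=\frac{k^2}{E}\,\frac{|A_\pi|^2}{G_\pi^2}.$$

In GeV units, both vanish at $k=0$ and take the following values.

| $k$ | .05 | .10 | .15 | .20 | .25 | .30 | .35 | .40 | .45 | .50 | .55 | .60 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $f_1$ | .049 | .195 | .454 | .741 | .817 | .692 | .540 | .423 | .339 | .280 | .236 | .203 |
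| $f_2$ | .030 | .102 | .194 | .262 | .248 | .185 | .131 | .095 | .072 | .057 | .046 | .039 |

Simpson's rule gives $\int_0^{0.6}f_1\,dk=0.243$, of which 0.239 lies below $E=b$. For the tail, set $k=0.6/t^2$. The transformed integrand is 0.298, 0.274, 0.249, 0.235 and 0.244 at $t=0,\frac14,\frac12,\frac34,1$, so the integral above $E=b$ is 0.260. Multiplying 0.239 and 0.260 by $rG_\pi\sqrt{\gamma/\pi^3}=0.247$ gives the second and third rows of Table II.

Similarly, $\int_0^{0.6}f_2\,dk=0.072$, and the range $0.6<k<1$ adds 0.010. Multiplying by $3G_\pi^2/8\pi^2=0.540$ gives the strength 0.044.

For Eq. (16) at $E=E_{\rm th}$, put $d=a-E_{\rm th}$. In the first integral $|\chi|^2=1/(E'-E_B)$, and $E'/k$ is largest at $E'=a$. That integral is therefore at most

$$\frac2{k(a)}\left[\frac1{\epsilon d}-\frac{\ln(1+\epsilon/d)}{\epsilon^2}\right]=85\ {\rm GeV}^{-3}.$$

In the second integral, use $E'\chi(-E')^2\le1$ and substitute $E'=\Delta+m_K\cosh y$. It is then at most $4/(3am_K^2)=9.9$ GeV$^{-3}$. With $N_q\le0.10$, these give $|Q_{\rm high}|\le3.9$ GeV$^{-3/2}$.
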